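\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\bI{\mathbb{I}}
\def\bH{\mathbb{H}}
\def\I{\mathcal{I}}
\def\var{\mathrm{Var}}
\def\FDP{\mathrm{FDP}}
\def\FDR{\mathrm{FDR}}
\def\tPhi{\bar{\Phi}}
\def\remark#1{\medskip\noindent{\bf Remark #1\ }}

\begin{document}

\title{\bf A Short Proof of False Discovery Rate Control by Sample Splitting in Large-Scale $t$-tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reflection via sample splitting (RESS), a multiple testing procedure that ranks hypotheses by the product of two independent $t$ statistics. Zou, Ren, Guo and Li bounded its false discovery proportion for skewed populations with finite fourth moments. We give a short, self-contained proof of their theorem, with a slightly better rate. Each null statistic is dominated by a variable whose sign is a nearly fair coin, and one maximal inequality for a random walk then controls all thresholds at once. The moderate deviation theorem for Student's statistic, which the original proof quotes, is derived here from the classical Berry--Esseen inequality. The argument also covers local dependence.
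\\[6pt]
\noindent{\bf Keywords}: Coupling; Data splitting; Moderate deviation; Multiple comparisons; Random walk; Skewness
\end{abstract}

\section{Introduction}

Suppose that we observe $2n$ independent copies of $X=(X_1,\ldots,X_p)^\top$, where $X_j$ has mean $\mu_j$ and variance $\sigma_j^2>0$. The task is to test
\[
\bH_{0j}:\mu_j=0\quad\mbox{against}\quad \bH_{1j}:\mu_j\neq0,\qquad j=1,\ldots,p,
\]
while keeping the false discovery rate (FDR) of \citet{BH} below a level $\alpha$. When $p$ is large, normal calibration of the $t$ statistics is sensitive to skewness \citep{DHJ,LS}. The RESS procedure of \citet{ZRGL} dispenses with that calibration. It multiplies the $t$ statistics from two halves of the sample, and uses the negative products to estimate the number of false discoveries. Their main result, Theorem 1 of that paper, bounds the false discovery proportion (FDP) with an error that is quadratic in the skewness.

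The original proof, which is the only one we know of, has three stages. It expands the two tails of the product by four truncated integrals, proves a uniform ratio law of large numbers on a grid of thresholds, and locates the selected threshold in the range where both results hold. \citet{DGSZ} use the same kind of uniform ratio convergence, and \citet{FGLX} turn the three stages into a general criterion for asymptotic FDR control. The first stage rests on the refined Cram\'er-type theorem of \citet{Wang} and \citet{DHJ}, which is itself a substantial result.

For exactly symmetric statistics much less is needed. \citet{BC} treat the null signs as fair coins, and \citet{KR} bound the FDP at all thresholds simultaneously by a martingale argument for those coins. \citet{BCS} allow biased coins, but they need the odds of the sign given the magnitude. A moderate deviation theorem controls only tail probabilities and does not supply these odds.

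The observation behind this paper is that tail probabilities are enough. The excess of positive over negative null statistics is monotone in each statistic, so stochastic domination reduces the problem to coin tossing. The resulting proof differs from the original in four ways.
\begin{itemize}
\item[(a)] One maximal inequality replaces the grid and the uniform law of large numbers.
\item[(b)] The threshold need not be located. Above one fixed level no null is rejected, and below it there are many rejections.
\item[(c)] A factorization replaces the integral expansions, and shows why the skewness is squared.
\item[(d)] The Cram\'er-type theorem is proved directly, by three short estimates that need no truncation of the observations.
\end{itemize}
Apart from elementary probability, we use only the Berry--Esseen inequality, Hoeffding's lemma and Ville's inequality.

Section 2 recalls the procedure and states the theorems. Section 3 discusses the growth condition on $p$, and Section 4 concludes. The Appendix states three lemmas and deduces the theorems. The lemmas are proved in full in the Supplementary Material at the end of the paper.

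Notations. The null set is $\I_0=\{j:\mu_j=0\}$, and $\kappa_j=\E(X_j-\mu_j)^3/\sigma_j^3$. We write $\phi$ and $\tPhi$ for the standard normal density and upper tail. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on the moment bound $K$ below. Throughout, $n$ and $p$ are sufficiently large.

\section{The RESS Procedure and its Error Bound}

\subsection{The procedure}

Divide the sample, independently of its values, into two halves of size $n$. Let $\bar X_{kj}$ and $s_{kj}^2$ be the sample mean and the unbiased sample variance of variable $j$ in half $k$. Put $T_{kj}=\sqrt n\,\bar X_{kj}/s_{kj}$, with $T_{kj}=0$ if $s_{kj}=0$. Define $W_j=T_{1j}T_{2j}$ and
\begin{equation}\label{th}
L=\inf\left\{t>0:\frac{\#\{j:W_j\leq-t\}}{\#\{j:W_j\geq t\}\vee1}\leq\alpha\right\}.
\end{equation}
RESS rejects $\bH_{0j}$ when $W_j\geq L$. Its error rates are
\[
\FDP=\frac{\#\{j\in\I_0:W_j\geq L\}}{\#\{j:W_j\geq L\}\vee1},\qquad \FDR=\E(\FDP).
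\]

\subsection{Theoretical results}

We work under Assumptions 1-(i) and 2 of \citet{ZRGL}.

\begin{assu}\label{moment}
(Moments) $\E(X_j-\mu_j)^4\leq K\sigma_j^4$ for all $j$, where $K$ is a constant.
\end{assu}

\begin{assu}\label{signal}
(Signals) The number $\beta_p$ of indices with $|\mu_j|/\sigma_j\geq3\sqrt{\log p/n}$ tends to infinity.
\end{assu}

The departure of the null statistics from symmetry will be measured by
\[
\delta_{n,p}=\sqrt{\log p/n}+n^{-1}(\log p)^3\max_{j\in\I_0}\kappa_j^2 .
\]

\subsubsection{Independent case}

\begin{thm}\label{thm1}
Let $X_1,\ldots,X_p$ be independent, let Assumptions \ref{moment} and \ref{signal} hold, and let $\log p\leq n^{1/3}$. Then, for every $\alpha\in(0,1)$,
\begin{equation}\label{main}
\FDP\leq\alpha+O_p\left(\delta_{n,p}+\beta_p^{-1/2}\right).
\end{equation}
If $\delta_{n,p}\to0$, and in particular if $\log p=o(n^{1/3})$, then $\limsup\FDR\leq\alpha$.
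\end{thm}

\remark{1} This is Theorem 1 of \citet{ZRGL}, with $\log p$ in place of their $\max(\log p,\log n)$. Their standing restriction on the proportion of alternatives is not needed. The populations may be discrete, and the infimum in (\ref{th}) need not be attained. Section 3 compares the growth conditions.

\subsubsection{Dependent case}

\begin{assu}\label{corr}
(Dependence) There is a graph on $\{1,\ldots,p\}$, with all degrees less than an integer $r_p=o(\beta_p)$, such that each $X_j$ is independent of the vector $(X_k: k\neq j,\ k\mbox{ not adjacent to }j)$.
\end{assu}

This is Assumption 3 of \citet{ZRGL}, where we understand independence from the remaining $p-r_p$ variables jointly. The next result is their Theorem 3-(i).

\begin{thm}\label{thm2}
Theorem \ref{thm1} remains true if independence is replaced by Assumption \ref{corr} and $\beta_p^{-1/2}$ is replaced by $(r_p/\beta_p)^{1/2}$.
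\end{thm}

\section{The Growth Condition}

\citet{ZRGL} print their growth condition as $p=o\{\exp(n^{1/3})\}$, and use it in the proof of their Lemma A.1 as $p=\exp\{o(n^{1/3})\}$. Theorem \ref{thm1} gives (\ref{main}) under either reading, and FDR control under the second. Under the first reading FDR control can fail, so nothing has been lost.

\begin{pro}\label{pro1}
Let $p=\lfloor\exp(n^{1/3}/2)\rfloor$. There are a level $\alpha\in(0,1)$ and independent populations, satisfying Assumptions \ref{moment} and \ref{signal} with $o(p)$ alternatives, for which $\liminf\FDR>\alpha$.
\end{pro}

\citet{LS} found a transition at the same scale for the Benjamini--Hochberg procedure with normal calibration. Proposition \ref{pro1} is not used in the proofs of the theorems.

\section{Concluding Remarks}

The error bound for RESS has two sources. The bias of the dominating coin contributes $\delta_{n,p}$, and the fluctuation of the associated random walk contributes $\beta_p^{-1/2}$. The second part of the argument applies to any threshold of the form (\ref{th}) whose null statistics are independent and have comparable tails. Some control of dependence is necessary, as the examples of \citet{Zhang} show. We have not treated the refined, one-sided and two-sample variants of RESS.

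\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section*{Appendix: Proofs}

\subsection*{Appendix A: Lemmas}

We assume Assumption \ref{moment} and $\log p\leq n^{1/3}$, and set
\[
A=2\sqrt{\log p}\leq2n^{1/6}.
\]
The statement of the first lemma is known \citep{Wang,DHJ}. We include a short proof so that nothing depends on those papers.

\begin{lemma}\label{lem1}
Let $T$ be the $t$ statistic of $n$ independent copies of a real variable $X$ with $\E X=0$, $\E X^2=1$ and $\E X^4\leq K$. Put $\kappa=\E X^3$ and $a=\kappa/(3\sqrt n)$. Uniformly in $0<x\leq2n^{1/6}$,
\[
\Pr(T\geq x)=\tPhi(x)e^{-ax^3}\left\{1+O\left(\frac{1+x}{\sqrt n}\right)\right\}.
\]
\end{lemma}

The second lemma compares both tails of a null product with one continuous distribution.

\begin{lemma}\label{lem2}
For each $j\in\I_0$ we have $\Pr(|W_j|\geq A^2)=O(p^{-2})$. Moreover, there is a positive random variable $\Xi_j$ with a continuous distribution such that, for both signs and uniformly in $t>0$,
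\[
\Pr(\pm W_j\geq t)=\left\{\tfrac12+O(\delta_{n,p})\right\}\Pr(\Xi_j\geq t)+O(p^{-2}).
\]
\end{lemma}

The third lemma turns such a comparison into a bound at all thresholds.

\begin{lemma}\label{lem3}
Let $W_1,\ldots,W_m$ be any independent real random variables, and let $\delta,\eta\in[0,1]$. Suppose that there are positive variables $\Xi_j$ with continuous distributions such that, for all $t>0$,
\[
\Pr(W_j\geq t)\leq\frac{1+\delta}{2}\Pr(\Xi_j\geq t)+\eta,\qquad
\Pr(W_j\leq-t)\geq\frac{1-\delta}{2}\Pr(\Xi_j\geq t)-\eta .
\]
Let $\lambda>0$ satisfy $\theta=\delta+\lambda\leq1$, and put $h_t(w)=(1-\theta)\bI(w\geq t)-(1+\theta)\bI(w<-t)$. Then
\[
\E\,\sup_{t\geq0}\sum_{j=1}^m h_t(W_j)\leq\lambda^{-1}+2m\eta .
\]
\end{lemma}

\subsection*{Appendix B: Proof of Theorems}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $\mathcal E$ be the event that $W_j<A^2$ for every $j\in\I_0$, and $W_j\geq A^2$ for at least $\beta_p/2$ indices $j$. We first check that $\Pr(\mathcal E)\to1$. By Lemma \ref{lem2}, the first requirement fails with probability $O(p^{-1})$. For an index $j$ counted in $\beta_p$, Chebyshev's inequality shows that
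\[
\sqrt n\,|\bar X_{kj}-\mu_j|\leq\tfrac12\sigma_j\sqrt{\log p},\qquad |s_{kj}^2/\sigma_j^2-1|\leq\tfrac12,\qquad k=1,2,
\]
except with probability $O(1/\log p+1/n)$. In that case $0<s_{kj}\leq5\sigma_j/4$, so both $T_{kj}$ have the sign of $\mu_j$ and modulus at least $A$. Markov's inequality, applied to the number of exceptional indices, gives the second requirement with probability tending to one.

We next prove that
\begin{equation}\label{goal}
\E\left\{(\FDP-\alpha)_+\,\bI(\mathcal E)\right\}\leq C(\delta_{n,p}+\lambda),\qquad\lambda=\beta_p^{-1/2}.
\end{equation}
Take $\delta=C\delta_{n,p}$ and $\eta=Cp^{-2}$ as supplied by Lemma \ref{lem2}, and put $\theta=\delta+\lambda$. If $\theta>1$, then (\ref{goal}) is trivial. Otherwise Lemma \ref{lem3} gives
\begin{equation}\label{EM}
\E M\leq\lambda^{-1}+Cp^{-1},\qquad\mbox{where}\quad M=\sup_{t\geq0}\sum_{j\in\I_0}h_t(W_j)\geq0 .
\end{equation}

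Suppose that $\mathcal E$ occurs. If $L\geq A^2$, no null is rejected and $\FDP=0$. If $L<A^2$, the number $R$ of rejections is at least $\beta_p/2$. Let $N_+$ and $N_-$ count the nulls with $W_j\geq L$ and with $W_j<-L$. Every $t$ in the set in (\ref{th}) satisfies $\#\{j:W_j\leq-t\}\leq\alpha R$. Letting such $t$ tend to $L$ shows that $N_-\leq\alpha R$. Since also $N_+\leq R$, the definition of $M$ gives
\[
N_+\leq N_-+\theta(N_++N_-)+M\leq(\alpha+2\theta)R+M .
\]
In both cases, therefore,
\begin{equation}\label{det}
\FDP\leq\alpha+2\theta+2M/\beta_p\quad\mbox{on }\mathcal E .
\end{equation}
Now (\ref{EM}) and (\ref{det}) yield (\ref{goal}). The bound (\ref{main}) follows by Markov's inequality. Finally, $\FDR\leq\alpha+C(\delta_{n,p}+\lambda)+\Pr(\mathcal E^c)$, and $|\kappa_j|\leq K^{3/4}$ shows that $\delta_{n,p}\to0$ when $\log p=o(n^{1/3})$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
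Independence was used only in (\ref{EM}). As in \citet{Janson}, colour the graph greedily with $r_p$ colours so that adjacent vertices differ. Within a colour class each $X_j$ is independent of the vector of the others, so the $W_j$ in that class are mutually independent. Applying Lemma \ref{lem3} to the nulls of each class and adding gives $\E M\leq r_p/\lambda+Cp^{-1}$. With $\lambda=(r_p/\beta_p)^{1/2}$, inequality (\ref{det}) again yields the bound in (\ref{goal}). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Barber and Cand\`es(2015)]{BC}
Barber, R. F. and Cand\`es, E. J. (2015), ``Controlling the false discovery rate via knockoffs,'' {\it Ann. Statist.}, 43, 2055--2085.

\bibitem[Barber et al.(2020)]{BCS}
Barber, R. F., Cand\`es, E. J. and Samworth, R. J. (2020), ``Robust inference with knockoffs,'' {\it Ann. Statist.}, 48, 1409--1431.

\bibitem[Benjamini and Hochberg(1995)]{BH}
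Benjamini, Y. and Hochberg, Y. (1995), ``Controlling the false discovery rate: a practical and powerful approach to multiple testing,'' {\it J. R. Stat. Soc. B}, 57, 289--300.

\bibitem[de la Pe\~na et al.(2004)]{PKL}
de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004), ``Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws,'' {\it Ann. Probab.}, 32, 1902--1933.

\bibitem[Delaigle et al.(2011)]{DHJ}
Delaigle, A., Hall, P. and Jin, J. (2011), ``Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic,'' {\it J. R. Stat. Soc. B}, 73, 283--301.

\bibitem[Du et al.(2023)]{DGSZ}
Du, L., Guo, X., Sun, W. and Zou, C. (2023), ``False discovery rate control under general dependence by symmetrized data aggregation,'' {\it J. Amer. Statist. Assoc.}, 118, 607--621.

\bibitem[Fan et al.(2023)]{FGL}
Fan, Y., Gao, L. and Lv, J. (2023), ``ARK: robust knockoffs inference with coupling,'' arXiv:2307.04400.

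\bibitem[Fan et al.(2025)]{FGLX}
Fan, Y., Gao, L., Lv, J. and Xu, X. (2025), ``Asymptotic FDR control with model-X knockoffs: is moments matching sufficient?'' arXiv:2502.05969.

\bibitem[Janson(2004)]{Janson}
Janson, S. (2004), ``Large deviations for sums of partly dependent random variables,'' {\it Random Structures Algorithms}, 24, 234--248.

\bibitem[Jing et al.(2003)]{JSW}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003), ``Self-normalized Cram\'er-type large deviations for independent random variables,'' {\it Ann. Probab.}, 31, 2167--2215.

\bibitem[Katsevich and Ramdas(2020)]{KR}
Katsevich, E. and Ramdas, A. (2020), ``Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings,'' {\it Ann. Statist.}, 48, 3465--3487.

\bibitem[Li et al.(2026)]{LLSSX}
Li, X., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026), ``Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays,'' arXiv:2611.08137.

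\bibitem[Liu and Shao(2014)]{LS}
Liu, W. and Shao, Q.-M. (2014), ``Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control,'' {\it Ann. Statist.}, 42, 2003--2025.

\bibitem[Shao(1999)]{Shao}
Shao, Q.-M. (1999), ``A Cram\'er type large deviation result for Student's $t$-statistic,'' {\it J. Theoret. Probab.}, 12, 385--398.

\bibitem[Wang(2005)]{Wang}
Wang, Q. (2005), ``Limit theorems for self-normalized large deviation,'' {\it Electron. J. Probab.}, 10, 1260--1285.

\bibitem[Zhang(2026)]{Zhang}
Zhang, X. (2026), ``Mirror and knockoff+ thresholds under dependence,'' arXiv:2607.17084.

\bibitem[Zou et al.(2020)]{ZRGL}
Zou, C., Ren, H., Guo, X. and Li, R. (2020), ``A new procedure for controlling false discovery rate in large-scale $t$-tests,'' arXiv:2002.12548.

\end{thebibliography}

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

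\section*{Supplementary Material}

\subsection*{Standard Facts}

{\it Berry--Esseen inequality.} Consider $k$ i.i.d.\ variables with variance $\sigma^2>0$ and third absolute central moment at most $B\sigma^3$. The distribution function of their sum is uniformly within $CB/\sqrt k$ of the normal one with the same mean and variance.

{\it Hoeffding's lemma.} If $|\varepsilon|\leq1$, then $\E e^{\lambda(\varepsilon-\E\varepsilon)}\leq e^{\lambda^2/2}$ for all real $\lambda$.

{\it Ville's inequality.} A nonnegative supermartingale started at $1$ ever reaches the level $z>0$ with probability at most $1/z$.

\subsection*{Proof of Lemmas and Proposition \ref{pro1}}

The change of measure and the completion of the square in the first proof come from \citet{Shao} and \citet{JSW}. Integrating over the tilting parameter is the method of mixtures \citep{PKL}; mixtures of tilts also appear in \citet{LLSSX}. Conditioning on part of the sample is a familiar device for nonlinear remainders.

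\medskip
\noindent{\bf Proof of Lemma \ref{lem1}.}
In this proof $X_1,\ldots,X_n$ denote the copies of $X$, and $s^2$ is their sample variance. Put $S=\sum X_i$, $V=(\sum X_i^2)^{1/2}$ and $v=V/\sqrt n$. Let
\[
\Psi(x)=e^{x^2/2}\tPhi(x)=\int_0^\infty e^{-xz}\phi(z)\,dz .
\]
For $x>0$, $\Psi(x)$ is decreasing, $x\Psi(x)$ is increasing, and $\Psi(x)$ is of exact order $(1+x)^{-1}$.

{\it Reduction.} We have $(n-1)s^2\geq\sum_{i\leq n/2}D_i$, where the $D_i=(X_{2i-1}-X_{2i})^2/2$ are independent, with mean $1$ and second moment at most $2K$. Since $\E e^{-yD_i}\leq1-y+Ky^2$ for $y>0$, Chernoff's bound with $y=1/(4K)$ shows that the event $\mathcal B=\{(n-1)s^2<n/4\}$ has probability at most $e^{-cn}$. This is negligible in every estimate below. Outside $\mathcal B$ we have $v\geq1/2$, and $T\geq x$ is equivalent to $S\geq x'V$, where
\[
x'=x\{n/(n-1+x^2)\}^{1/2}=x+O(n^{-1/2}).
\]
The logarithmic derivative of $\tPhi(x)e^{-ax^3}$ is $O(1+x)$, and $ax^3=O(1)$. It therefore suffices to prove that
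\begin{equation}\label{md}
e^{x^2/2}\Pr(S\geq xV)=e^{-ax^3}\Psi(x)+O(n^{-1/2}),\qquad0<x\leq3n^{1/6}.
\end{equation}

{\it Change of measure.} Let $g(y)=y-y^2/2$. For $0<u\leq u_*=2(1+x)/\sqrt n$, put
\[
Y_u=\sum_{i=1}^n g(uX_i)=uS-u^2V^2/2,\qquad m_u=\E e^{Y_u}.
\]
Let $P_u$ have density $e^{Y_u}/m_u$, with expectation $\E_u$. The $X_i$ remain i.i.d.\ under $P_u$. Each function $|g|^ke^g$ is bounded, so Taylor expansion at zero gives, for all real $y$,
\begin{gather*}
e^g=1+O(|y|),\qquad e^g=1+y-y^3/3+O(y^4),\qquad ge^g=y+y^2/2+O(|y|^3),\\
g^2e^g=y^2+O(|y|^3),\qquad |g|^3e^g=O(|y|^3).
\end{gather*}
Taking expectations, and using $nu^3=O(1)$, we obtain
\begin{gather*}
m_u=\exp\{-n\kappa u^3/3+O(u)\}=O(1),\qquad \E_uX^2=1+O(u),\qquad \E_uX^4=O(1),\\
\E_ug(uX)=u^2/2+O(u^3),\qquad\var_u\,g(uX)=u^2+O(u^3),\qquad\E_u|g(uX)|^3=O(u^3).
\end{gather*}
In particular, under $P_u$ the Berry--Esseen error is $O(n^{-1/2})$ for any sum of at least $n/3$ of the terms $g(uX_i)$.

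Now put $b=x/\sqrt n$, $Y=Y_b-x^2/2$ and $\Delta=x^2(v-1)^2/2$. Then $Y+\Delta=b(S-xV)$. Hence the event $\{S\geq xV\}$ contains $E_1$ and is contained in $E_1\cup E_2\cup E_3\cup\mathcal B$, where
\[
E_1=\{Y\geq0\},\quad E_2=\{-\Delta\leq Y<0,\ \Delta\leq1\},\quad E_3=\{S\geq xV,\ v\geq\tfrac12,\ \Delta>1\}.
\]

{\it The event $E_1$.} Under $P_b$, the variable $Y$ has standard deviation $\tau=x\{1+O(b)\}$ and mean $-\tau d$, with $d=O(xb)$. The function $e^{-y}\bI(y\geq0)$ has total variation $2$. By integration by parts and the Berry--Esseen inequality,
\[
e^{x^2/2}\Pr(E_1)=m_b\,\E_b\{e^{-Y}\bI(Y\geq0)\}
=m_b\int_0^\infty e^{-\tau z}\phi(z+d)\,dz+O(n^{-1/2}).
\]
The integral equals $e^{-d^2/2}\Psi(\tau+d)$. Here $d^2=O(b)$ and $\tau+d=x\{1+O(b)\}$, so the two monotonicity properties of $\Psi$ show that it is $\Psi(x)\{1+O(b)\}$. Also $m_b=e^{-ax^3}\{1+O(b)\}$ and $b\Psi(x)=O(n^{-1/2})$. Thus $E_1$ gives the right side of (\ref{md}).

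{\it The event $E_2$.} Here $e^{-Y}\leq e$, so $e^{x^2/2}\Pr(E_2)\leq CP_b(|Y|\leq\Delta)$. Divide the indices into two blocks of size at least $n/3$. Let $Q_k$ be the sum of $(X_i^2-1)/n$ over block $k$. Then
\[
\Delta\leq x^2(v^2-1)^2/2\leq2x^2\max(Q_1^2,Q_2^2),\qquad\E_bQ_k^2=O(n^{-1}+b^2).
\]
Given block $k$, the variable $Y$ is a constant plus a sum over the other block, whose standard deviation is at least $x/2$. By the Berry--Esseen inequality, $Y$ then falls in an interval of length $\ell$ with probability $O(\ell/x+n^{-1/2})$. Consequently
\[
P_b(|Y|\leq\Delta)\leq\sum_{k=1}^2P_b(|Y|\leq2x^2Q_k^2)\leq C\left\{\frac{x(1+x^2)}{n}+n^{-1/2}\right\}=O(n^{-1/2}).
\]

{\it The event $E_3$.} On $E_3$ the interval $[x/V,(x+1)/V]$ lies in $(0,u_*]$. For $u$ in this interval,
\[
Y_u\geq uxV-u^2V^2/2=\{x^2-(uV-x)^2\}/2\geq(x^2-1)/2 .
\]
So $e^{x^2/2}\leq e^{1/2}V\int_0^{u_*}e^{Y_u}du$ on $E_3$, and taking expectations gives
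\[
e^{x^2/2}\Pr(E_3)\leq C\sqrt n\int_0^{u_*}\E_u\{v\,\bI(\Delta>1)\}\,du .
\]
Let $w=(\E_uX^2)^{1/2}=1+O(u_*)$. Since $xu_*=O(n^{-1/6})$, the inequality $\Delta>1$ forces $x|v-w|>1$. As $v\leq(v+w)^2$, it follows that $v\,\bI(\Delta>1)\leq x^2(v^2-w^2)^2$. The last quantity has $P_u$-mean $x^2\var_u(X^2)/n$. Therefore
\[
e^{x^2/2}\Pr(E_3)\leq C(1+x)x^2/n=O(n^{-1/2}),
\]
which completes the proof of (\ref{md}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lem2}.}
Write $W_j=TT'$, where $T$ and $T'$ are independent copies of the statistic in Lemma \ref{lem1} for $X_j/\sigma_j$. Put $\gamma=|a|A^3=O(1)$. Applied to $\pm X_j/\sigma_j$, that lemma gives $\Pr(|T|\geq A)\leq C\tPhi(A)=O(p^{-2})$. This proves the first assertion.

Let $U$ and $U'$ be independent of each other and of $(T,T')$, each with the tails
\[
\Pr(\pm U\geq x)=\tPhi(x)\exp\{\mp a\min(x,A)^3\},\qquad x\geq0 .
\]
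The corresponding density is
\begin{equation}\label{dens}
f(\pm x)=\exp\{\mp a\min(x,A)^3\}\left\{\phi(x)\pm3ax^2\tPhi(x)\bI(x<A)\right\},\qquad x>0 .
\end{equation}
Because $x\tPhi(x)\leq\phi(x)$, the second factor is $\phi(x)\{1+O(|a|A)\}$, where $|a|A=O(n^{-1/3})$. Hence $f$ is indeed a probability density, $c\phi\leq f\leq C\phi$, and $|f(x)-f(-x)|\leq C\gamma\phi(x)$.

Take $\Xi_j=|UU'|$. The difference of the two tails of $UU'$ has a factorized integrand:
\[
\Pr(UU'\geq t)-\Pr(UU'\leq-t)=\iint_{x,y>0,\ xy\geq t}\{f(x)-f(-x)\}\{f(y)-f(-y)\}\,dx\,dy .
\]
Its modulus is at most $C\gamma^2\Pr(\Xi_j\geq t)$, and so
\begin{equation}\label{sym}
\Pr(\pm UU'\geq t)=\left\{\tfrac12+O(\gamma^2)\right\}\Pr(\Xi_j\geq t).
\end{equation}

It remains to pass from $UU'$ to $TT'$. For every $x>0$,
\[
\Pr(\pm T\geq x)=\{1+O(A/\sqrt n)\}\Pr(\pm U\geq x)+O(p^{-2}).
\]
For $x\leq A$ this is Lemma \ref{lem1}, and for $x>A$ both probabilities are $O(p^{-2})$. For fixed $y$ and $t>0$, the set $\{z:\pm zy\geq t\}$ is either empty or a closed half-line not containing zero. We may therefore condition on $T'$ and replace $T$ by $U$, and then condition on $U$ and replace $T'$ by $U'$. This gives
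\begin{equation}\label{swap}
\Pr(\pm TT'\geq t)=\{1+O(A/\sqrt n)\}\Pr(\pm UU'\geq t)+O(p^{-2}).
\end{equation}
Since $A/\sqrt n+\gamma^2=O(\delta_{n,p})$, the lemma follows from (\ref{sym}) and (\ref{swap}). \hfill$\Box$

\medskip
The last step of the next proof is a supermartingale bound of the kind used by \citet{KR}. A different coupling, of approximate with exact knockoff variables, was used by \citet{FGL}.

\medskip
\noindent{\bf Proof of Lemma \ref{lem3}.}
Let $W_j^*=\varepsilon_j\Xi_j$, where $\varepsilon_j\in\{-1,1\}$ has mean $\delta$ and is independent of $\Xi_j$. The hypotheses imply that the distribution functions of $W_j$ and $W_j^*$ satisfy $F_j\geq F_j^*-\eta$ on the whole line. With independent uniform variables $\omega_j$ on $(0,1)$, realize
\[
W_j^*=(F_j^*)^{-1}(\omega_j),\qquad W_j=F_j^{-1}\{(\omega_j-\eta)\bmod1\}.
\]
If $\omega_j>\eta$, then $F_j(W_j^*)\geq\omega_j-\eta$, and so $W_j\leq W_j^*$. Each $h_t$ is nondecreasing and has oscillation $2$. Hence, for all $t\geq0$,
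\[
\sum_jh_t(W_j)\leq\sum_jh_t(W_j^*)+2\,\#\{j:\omega_j\leq\eta\},
\]
and the last term has mean $2m\eta$.

Order the $W_j^*$ by decreasing modulus; almost surely there are no ties. Their signs $\varepsilon_{(1)},\ldots,\varepsilon_{(m)}$ in this order are i.i.d.\ with mean $\delta$. The indices with $W_j^*\geq t$ or $W_j^*<-t$ form an initial segment of the order, and each contributes its sign minus $\theta$. Thus
\[
\sup_{t\geq0}\sum_jh_t(W_j^*)\leq\max_{0\leq k\leq m}Z_k,\qquad Z_k=\sum_{i\leq k}(\varepsilon_{(i)}-\theta).
\]
By Hoeffding's lemma, $\E e^{\lambda(\varepsilon_{(i)}-\theta)}\leq e^{-\lambda^2/2}\leq1$, so $e^{\lambda Z_k}$ is a supermartingale. Ville's inequality gives $\Pr(\max_kZ_k\geq z)\leq e^{-\lambda z}$. Integrating over $z>0$ yields $\E\max_kZ_k\leq\lambda^{-1}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{pro1}.}
Let the null populations be centred standard exponential, so that $\kappa=2$. Put $t=n^{1/3}/4$. Then $at^{3/2}=1/12$ and $A^2\sim8t$. Let $q=\Pr(GG'\geq t)$ for independent standard normal $G$ and $G'$. We have $\tPhi(\sqrt t)^2\leq q\leq e^{-t}$, so $q=p^{-1/2+o(1)}$.

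The region $x^2+y^2>2t+\sqrt t$ has normal measure $e^{-t-\sqrt t/2}=o(q)$. On the remaining part of $\{|xy|\geq t\}$ we have $(|x|-|y|)^2\leq\sqrt t$, so $|x|$ and $|y|$ are both $\sqrt t\{1+o(1)\}$. There (\ref{dens}) gives $f(x)/\phi(x)\to\exp\{-\mathrm{sgn}(x)/12\}$ uniformly. Since $f\leq C\phi$, (\ref{swap}) shows that for $j\in\I_0$,
\[
\Pr(W_j\geq t)\sim\rho q,\qquad\Pr(W_j\leq-t)\sim q,\qquad\rho=\cosh(1/6)>1 .
\]

Take $p_1=\lfloor\rho pq\rfloor$ alternatives, each uniform on $[1,2]$. They have $W_j\geq n\geq t$ almost surely. Both assumptions hold, with $\beta_p=p_1=o(p)$. The numbers of nulls with $W_j\geq t$ and with $W_j\leq-t$ are binomial, and after division by $pq$ they tend in probability to $\rho$ and $1$. The ratio in (\ref{th}) at $t$ therefore tends in probability to $1/(2\rho)$.

Choose $\alpha$ with $1/(2\rho)<\alpha<1/2$. With probability tending to one, $L\leq t$. All $p_1$ alternatives and at least $\{1+o_p(1)\}p_1$ nulls are then rejected. Hence $\FDP\geq1/2-o_p(1)$, and $\liminf\FDR\geq1/2>\alpha$. \hfill$\Box$

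\end{document}
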